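\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\deled}{\operatorname{Del}_{\epsilon,\delta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}

\begin{document}

\title{Gluing without periodicity for Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n\geq 2$ and $\epsilon\geq\delta$, we construct a space of $(\epsilon,\delta)$-Delone sets in $\R^n$ that is defined by an isometry-invariant semialgebraic local rule, in which any two sets can be glued across a bounded gap, and which contains no periodic set. The Delone counterpart of the periodic point problem for strongly irreducible shifts of finite type therefore has a negative answer, even in the plane. We also show that locality and gluing force one period and in general no more, and that deciding whether two periods occur is at least as hard as Hilbert's tenth problem over $\Q$.
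\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the existence of periodic Delone sets that obey a given local rule. Aperiodic tile sets show that a local rule can exclude periodicity. The classical ones do so by imposing long-range order: what happens in one place restricts what may happen arbitrarily far away. We ask whether periodicity can be excluded by a rule that imposes no restriction of this kind.

\begin{definition}
Let $\epsilon,\delta>0$. A set $Y\subset\R^n$ is \emph{$\delta$-separated} if its points are at mutual distance at least $\delta$. It is \emph{$(\epsilon,\delta)$-Delone} if, in addition, $d(x,Y)\leq\epsilon$ for all $x\in\R^n$.
\end{definition}

These sets form a compact metrisable space $\deled$, on which $\R^n$ acts by translations. A \emph{period} of $Y$ is a vector $v$ with $Y+v=Y$. We say that $Y$ is \emph{periodic} if it has $n$ linearly independent periods, and \emph{aperiodic} if its only period is $0$.

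\'Alvarez L\'opez, Barral Lij\'o, Hunton, Nozawa and Parker \cite{ABHNP} call $Y$ \emph{almost chaotic} if periodic sets are dense in its orbit closure, and \emph{chaotic} if it is moreover aperiodic. They prove that chaos is generic in $\deled$ when $\epsilon\geq\delta$, and they construct examples from hyperbolic geometry, which are developed further in \cite{HSY}. Their genericity theorem draws on two features of $\deled$: membership can be tested locally, and distant pieces of its members can be joined. The next definition isolates these features. We write $D(x,r)$ for a closed ball, and say that $Y$ and $Y'$ \emph{agree on} $A$ if $Y\cap A=Y'\cap A$.

\begin{definition}\label{d.gluing}
A non-empty, closed, translation-invariant set $X\subset\deled$ is a \emph{gluing space} if it has the following two properties.
\begin{enumerate}[(i)]
\item (Locality.) There are a \emph{range} $\rho>0$ and a family $\mathcal R$ of finite subsets of $D(0,\rho)$ such that $Y\in\deled$ belongs to $X$ if and only if $(Y-x)\cap D(0,\rho)\in\mathcal R$ for all $x\in\R^n$.
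\item (Gluing.) There is a \emph{gap} $g>0$ such that, for all $Y_1,Y_2\in X$ and all $A_1,A_2\subset\R^n$ with $d(A_1,A_2)>g$, some $Y\in X$ agrees with $Y_1$ on $A_1$ and with $Y_2$ on $A_2$.
\end{enumerate}
It is \emph{semialgebraic} if $\mathcal R$ can be described by finitely many polynomial equations and inequalities in the coordinates of the points.
\end{definition}

For $\Z^d$ and a finite alphabet, the corresponding objects are the strongly irreducible shifts of finite type. Their periodic points are dense when $d\leq2$ \cite{Lightwood}. Whether they must have periodic points when $d\geq 3$ is a well-known open problem; see \cite{CSC} and \cite[Problem~7.5]{Hochman}. Hochman \cite{Hochman} found strongly irreducible $\Z^2$-subshifts without periodic points, but these are not of finite type. In the other direction, Poirier and Salo \cite{PS} obtain dense periodic points from stronger forms of gluing. We know of no earlier example, over $\Z^d$ or $\R^n$, that has both locality and gluing but no periodic point.

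We first record what the two properties do imply. The proof adapts standard symbolic arguments; compare \cite{CSC}.

\begin{theorem}\label{t.generic}
Let $X$ be a gluing space.
\begin{enumerate}[(i)]
\item The members of $X$ with a dense orbit are aperiodic and form a residual set.
\item The members with a non-zero period are dense. More generally, if some member has $k$ linearly independent periods, then such members are dense.
\item If $X$ contains a periodic set, then chaos is generic in $X$. Otherwise no member of $X$ is almost chaotic.
\end{enumerate}
\end{theorem}

Thus chaos is generic in every gluing space on the line. Our main result is that the second alternative in (iii) occurs in all other dimensions, throughout the range of parameters considered in \cite{ABHNP}.

\begin{theorem}\label{t.main}
Let $n\geq2$, $\epsilon\geq\delta$ and $r>0$. For every $t\in\R$ there is a semialgebraic gluing space $X_t\subset\deled$ such that:
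\begin{enumerate}[(i)]
\item $X_t$ is invariant under all isometries of $\R^n$;
\item every $(\epsilon,\delta)$-Delone set agrees on $D(0,r)$ with a member of $X_t$;
\item $X_t$ contains a periodic set if and only if $t$ is rational.
\end{enumerate}
\end{theorem}

So the planar theorem of \cite{Lightwood} fails for Delone sets. By (ii), the whole space $\deled$, where chaos is generic, is a Hausdorff limit of gluing spaces that contain no almost chaotic set.

If we ask only for invariance under translations, then the groups of periods can be prescribed.

\begin{theorem}\label{t.periods}
Let $n\geq2$ and $\epsilon\geq\delta$, and let $\omega\colon\R^n\times\R^n\to\R^m$ be bilinear and alternating. There is a semialgebraic gluing space $X_\omega\subset\deled$ with the following property. A discrete subgroup $\Lambda<\R^n$ has a subgroup of finite index that fixes a member of $X_\omega$ if and only if $\omega(v,w)\in\Q^m$ for all $v,w\in\Lambda$.
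\end{theorem}

\begin{corollary}\label{c.rank}
Let $\epsilon\geq\delta$.
\begin{enumerate}[(i)]
\item For $n\geq 2$ and $1\leq k\leq n$, there is a semialgebraic gluing space in $\deled$ in which the largest number of linearly independent periods of a member is exactly $k$.
\item From a polynomial $P$ with integer coefficients one can compute $n$ and a form $\omega$, with coefficients in $\Z[\sqrt2]$, such that a member of $X_\omega$ has two linearly independent periods if and only if $P$ has a rational zero.
\end{enumerate}
\end{corollary}

The single period given by Theorem~\ref{t.generic} is therefore optimal. According to the recent preprints \cite{OpenAI,BB}, no algorithm decides whether an integer polynomial has a rational zero. Granting this, the existence of two periods in $X_\omega$ is undecidable.

The obstruction that we use is borrowed from physics. It is the integrality of the magnetic flux through a torus, familiar from the magnetic translation group \cite{Zak}. The following lattice model shows the mechanism.

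\begin{example}\label{e.lattice}
Label the oriented edges of $\Z^2$ by elements of $\T=\R/\Z$, with opposite labels on opposite edges, so that the sum around every unit square is $t$. Two such labellings differ by the coboundary of a function on the vertices. That function can be cut off anywhere, so any two labellings can be glued. On the other hand, if a labelling is invariant under a subgroup of index $j$, then summing over a fundamental domain gives $jt\in\Z$. Hence none is periodic when $t$ is irrational.
\end{example}

Three difficulties arise in passing from this model to Delone sets. A rigid lattice is incompatible with gluing, so the labels have to be carried by a flexible net. The periods can then adapt to one flux, so at least two incommensurable fluxes are needed. Finally, the labels must be stored in the positions of the points, in a way that survives gluing even when $\epsilon=\delta$ and the positions of new points may be forced.

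\begin{remark}
We do not settle the problem for finite alphabets in dimension $d\geq3$. Our rules contain exact equations between real quantities, and the proofs depend on this. Some continuous freedom is unavoidable here, because a gluing space allows a continuum of relative positions between two distant patches.
\end{remark}

Section~\ref{s.generic} proves Theorem~\ref{t.generic}. Section~\ref{s.nets} introduces labelled nets, and Section~\ref{s.encoding} turns them into Delone sets, which yields Theorems~\ref{t.main} and~\ref{t.periods}. Corollary~\ref{c.rank} is proved in the last section.

\section{Preliminaries}\label{s.prelim}

For $A\subset\R^n$ and $s\geq0$, put $A^s=\{\,x\mid d(x,A)\leq s\,\}$. In the topology of $\deled$, we have $Y_i\to Y$ exactly when every point of $Y$ is a limit of points $y_i\in Y_i$, and every accumulation point of a sequence $y_i\in Y_i$ lies in $Y$. Each neighbourhood of $Y$ contains all the sets that agree with $Y$ on a sufficiently large ball.

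We always take the range of a gluing space $X$ to be at least $\epsilon+\delta$. Locality then has the following consequence: a subset of $\R^n$ belongs to $X$ as soon as it agrees, on each ball of radius $\rho$, with some member of $X$.

Two points of a $\delta$-separated set $Z$ \emph{touch} if their distance is exactly $\delta$. A point is \emph{free} in $Z$ if it touches no other point of $Z$. The next lemma refines the extension argument of \cite[Section~2]{ABHNP} by ensuring that no new free points appear.

\begin{lemma}\label{l.complete}
Let $\epsilon\geq\delta$, let $Z\subset\R^n$ be non-empty and $\delta$-separated, and let $A\subset\R^n$ satisfy $A^\epsilon\subset Z^\epsilon$. There is $Y\in\deled$ that contains $Z$, agrees with $Z$ on $A$, and has no free point outside $Z$. If $Z$ and $A$ are invariant under a group of translations $\Lambda$, then $Y$ can be chosen $\Lambda$-invariant.
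\end{lemma}

\begin{proof}
Consider the $\Lambda$-invariant $\delta$-separated sets that contain $Z$, agree with $Z$ on $A$, and have no free point outside $Z$. Zorn's lemma provides a maximal one, $Y$.

Suppose that $Y$ is not $(\epsilon,\delta)$-Delone. By continuity there is $z$ with $\epsilon<d(z,Y)\leq\epsilon+\delta$. Let $p\in Y$ be nearest to $z$, and let $y$ be the point of the segment $[p,z]$ at distance $\delta$ from $p$. Then $|y-z|\leq\epsilon$ and
\[
d(y,Y)\geq d(z,Y)-|y-z|=\delta\;.
\]
Since $z\notin A^\epsilon$, we have $y\notin A$. The non-zero vectors of $\Lambda$ have length at least $\delta$, because they preserve $Z$. Hence $Y\cup(y+\Lambda)$ belongs to the same family, contradicting maximality.
\end{proof}

Applying the lemma to $Z=(Y_1\cap A_1^{2\epsilon})\cup(Y_2\cap A_2^{2\epsilon})$ and $A=A_1\cup A_2$ shows that $\deled$ is a gluing space when $\epsilon\geq\delta$. It also contains periodic sets, by the last assertion. So Theorem~\ref{t.generic} includes the genericity theorem of \cite{ABHNP}.

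We also need a way to keep a chosen point free. Fix a maximal $\delta$-separated subset $F$ of the sphere of radius $3\delta/2$ about the origin, and let
\[
K=\{0\}\cup F\cup\tfrac53F\;.
\]
A \emph{cage} with \emph{centre} $y$ is the image of $K$ under an isometry that takes $0$ to $y$. A cage is $\delta$-separated and lies in $D(y,5\delta/2)$. Only its centre is free, since $f$ touches $\frac53f$ for each $f\in F$.

\begin{lemma}\label{l.cage}
The centre of a cage is free in every $\delta$-separated set that contains the cage.
\end{lemma}

\begin{proof}
We may assume that the cage is $K$. Let $|x|=\delta$. By maximality there is $f\in F$ with $|\frac32x-f|<\delta$. As $|\frac32x|=|f|=\frac32\delta$, we get
\[
|x-f|^2=\tfrac23\,\big|\tfrac32x-f\big|^2+\tfrac19\,|f|^2<\tfrac23\delta^2+\tfrac14\delta^2<\delta^2\;.
\]
Since $x\neq f$, no $\delta$-separated set contains both $K$ and $x$.
\end{proof}

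\section{Genericity of chaos in gluing spaces}\label{s.generic}

In this section $X$ is a gluing space with range $\rho$ and gap $g$.

\begin{proposition}\label{p.transitive}
The members of $X$ with a dense orbit are aperiodic and form a residual set.
\end{proposition}

\begin{proof}
Let $U,V\subset X$ be open and non-empty. Gluing a large ball of a member of $U$ to a distant translate of a large ball of a member of $V$ gives a member of $U$ whose orbit meets $V$. So the members whose orbit meets $V$ form an open dense set. Intersecting these sets over a countable base shows that dense orbits are generic.

Suppose that a member with a dense orbit has a period $v\neq0$. Then $v$ is a period of every member of $X$. Take $Y_1\in X$, $p\in Y_1$ and $j\in\Z$ with $|jv|>g$, and let $Y_2$ be a translate of $Y_1$ that misses $p+jv$. Gluing $Y_1$ on $\{p\}$ to $Y_2$ on $\{p+jv\}$ gives a member for which $v$ is not a period, a contradiction.
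\end{proof}

\begin{proposition}\label{p.one}
Some member of $X$ has a non-zero period.
\end{proposition}

\begin{proof}
Let $Y\in X$ and $v=(s,0,\ldots,0)$, where $s>2\rho+g$, and put $A=\{\,x\mid |x_1|\leq\rho\,\}$. Choose $Z\in X$ that agrees with $Y$ on $A$ and with $Y+v$ on $A+v$. Let $Z'$ be the $\Z v$-invariant set that agrees with $Z$ on the slab $0\leq x_1<s$. Then $Z'$ agrees with $Z$ on the larger slab $-\rho\leq x_1\leq s+\rho$. Every ball of radius $\rho$ has a $\Z v$-translate inside this slab, so $Z'\in X$.
\end{proof}

\begin{proposition}\label{p.dense}
If some member of $X$ has $k$ linearly independent periods, then such members are dense in $X$.
\end{proposition}

\begin{proof}
Let $Y_0\in X$ be fixed by a discrete group $\Lambda$ of rank $k$. Given $Y\in X$ and $r>0$, put $s=r+g+1$. Choose $Z\in X$ that agrees with $Y$ on $D(0,r)$ and with $Y_0$ outside $D(0,s)$. Let $\Lambda'<\Lambda$ be a subgroup of finite index whose non-zero vectors are longer than $2s+2\rho$.

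Define $Z'$ to agree with $Z+v$ on $D(v,s)$ for each $v\in\Lambda'$, and with $Y_0$ elsewhere. A ball of radius $\rho$ meets at most one of the balls $D(v,s)$, so $Z'$ agrees on it with $Y_0$ or with some $Z+v$. Hence $Z'\in X$. This set is $\Lambda'$-invariant and agrees with $Y$ on $D(0,r)$.
\end{proof}

These propositions give parts (i) and (ii) of Theorem~\ref{t.generic}. If $X$ contains a periodic set, then periodic sets are dense, so every member with a dense orbit is chaotic. If it does not, then no orbit closure in $X$ contains a periodic set. This proves (iii).

\section{Labelled nets}\label{s.nets}

From now on $n\geq2$. Fix an integer $m\geq1$ and a length $L>0$, to be specified in Section~\ref{s.encoding}. A \emph{net} is an $(L,L)$-Delone set $S$. The Voronoi cell $V_p$ of $p\in S$ is a polytope contained in $D(p,L)$, and it is determined by $S\cap D(p,2L)$.

\begin{definition}
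A \emph{set of edges} on a net $S$ is a symmetric set $E$ of ordered pairs of distinct points of $S$ that contains every pair at distance less than $7L$, and no pair at distance greater than $7L$. A \emph{triangle} is an ordered triple of points that are pairwise joined by edges. A \emph{labelled net} is a triple $N=(S,E,a)$, where $a\colon E\to\T^m$ is antisymmetric, that is, $a(q,p)=-a(p,q)$.
\end{definition}

The freedom at distance exactly $7L$ will allow us to pass to limits. The graph $(S,E)$ is connected, as one sees by following a segment and taking nearest points of $S$.

We consider two rules, both read modulo $\Z^m$. The first depends on a vector $\theta\in\R^m$, and requires
\begin{equation}\label{e.V}\tag{V}
\sum_{q:\,(p,q)\in E}a(p,q)=\vol(V_p)\,\theta\qquad\text{for all } p\in S\;.
\end{equation}
The second depends on an alternating bilinear map $\omega\colon\R^n\times\R^n\to\R^m$, and requires
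\begin{equation}\label{e.F}\tag{F}
a(p,q)+a(q,u)+a(u,p)=\tfrac12\,\omega(q-p,u-p)\qquad\text{for all triangles }(p,q,u)\;.
\end{equation}
Both rules are invariant under translations, and \eqref{e.V} is invariant under all isometries. We will describe all their solutions by means of two lemmas.

\begin{lemma}\label{l.cocycle}
Let $c$ be an antisymmetric function from $E$ to an abelian group, whose sum around every triangle is zero. Then there is a function $\phi$ on $S$ such that $c(p,q)=\phi(q)-\phi(p)$ for all $(p,q)\in E$. If $c$ has finite support, then $\phi$ can be chosen with finite support.
\end{lemma}

\begin{proof}
Let $\pi\colon\R^n\to S$ select a nearest point, and set $c(p,p)=0$. Call $x,y\in\R^n$ \emph{close} if $|x-y|<5L$. In that case $|\pi(x)-\pi(y)|<7L$, so we may define $\tilde c(x,y)=c(\pi(x),\pi(y))$. The sum of $\tilde c$ around any three pairwise close points is zero.

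Let $\Phi(x)$ be the sum of $\tilde c$ along a subdivision of $[0,x]$ into segments with close endpoints. It is unchanged by refinement, so it does not depend on the subdivision. Cutting the Euclidean triangle with vertices $0,x,y$ into small triangles shows that $\tilde c(x,y)=\Phi(y)-\Phi(x)$ whenever $x$ and $y$ are close.

Given $(p,q)\in E$, the point $u=\pi((p+q)/2)$ is within $9L/2$ of both $p$ and $q$. Therefore
\[
c(p,q)=c(p,u)+c(u,q)=\Phi(q)-\Phi(p)\;,
\]
and we can take $\phi=\Phi|_S$. If $c$ has finite support, then $\Phi$ is locally constant outside a large ball. It is constant there because $n\geq2$, and we subtract this constant.
\end{proof}

For an alternating function $b$ from the triangles to $\T^m$, put
\[
\partial b(p,q)=\sum_u b(p,q,u)\;,
\]
where $u$ runs over the points that form a triangle with $(p,q)$. This function is antisymmetric. It satisfies $\sum_q\partial b(p,q)=0$, since the terms $b(p,q,u)$ and $b(p,u,q)$ cancel.

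\begin{lemma}\label{l.cycle}
If $c\colon E\to\T^m$ is antisymmetric and $\sum_q c(p,q)=0$ for all $p\in S$, then $c=\partial b$ for some $b$.
\end{lemma}

\begin{proof}
Let $C^1$ and $C^2$ be the groups of finitely supported, alternating, integer-valued functions on edges and on triangles, respectively. Define $d\colon C^1\to C^2$ by
\[
df(p,q,u)=f(p,q)+f(q,u)+f(u,p)\;.
\]
For $f\in C^1$, let $\langle c,f\rangle=\sum f(p,q)c(p,q)$, where each unordered edge is counted once. If $df=0$, then $f(p,q)=\phi(q)-\phi(p)$ for a finitely supported $\phi$, by Lemma~\ref{l.cocycle}. Consequently
\[
\langle c,f\rangle=-\sum_p\phi(p)\sum_q c(p,q)=0\;.
\]
So $df\mapsto\langle c,f\rangle$ is a well-defined homomorphism on $dC^1$. Since $\T^m$ is divisible, it extends to a homomorphism $\beta\colon C^2\to\T^m$.

Let $1_{pq}$ and $1_{pqu}$ be the alternating functions that are supported on a single unordered edge or triangle and have value $1$ at $(p,q)$ or $(p,q,u)$. Then $d1_{pq}=\sum_u1_{pqu}$, so $b(p,q,u)=\beta(1_{pqu})$ satisfies $\partial b=c$.
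\end{proof}

Each rule has an explicit solution on every $(S,E)$. For \eqref{e.F} it is $\frac12\omega(p,q)$. For \eqref{e.V}, consider the vector field $\xi(x)=(x_1,0,\ldots,0)$, whose divergence is $1$. Let $a_S(p,q)$ be $\theta$ times the flux of $\xi$ out of $V_p$ through its common facet with $V_q$, and let $a_S(p,q)=0$ if there is no such facet. By the divergence theorem, $a_S$ satisfies \eqref{e.V}. The two lemmas now give the following description.

\begin{corollary}\label{c.solutions}
On any $(S,E)$, the solutions of \eqref{e.V} are the functions $a_S+\partial b$, and the solutions of \eqref{e.F} are the functions $\frac12\omega(p,q)+\phi(q)-\phi(p)$. Here $b$ and $\phi\colon S\to\T^m$ are arbitrary.
\end{corollary}

Say that two labelled nets \emph{agree on} $A$ if they have the same points in $A$, the same edges issuing from those points, and the same labels on those edges.

\begin{proposition}\label{p.netgluing}
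Let $N_1$ and $N_2$ be labelled nets that obey the same rule, \eqref{e.V} or \eqref{e.F}, and let $d(A_1,A_2)>19L$. Some labelled net obeying that rule agrees with $N_i$ on $A_i$ for $i=1,2$.
\end{proposition}

\begin{proof}
We may assume that $A_1$ and $A_2$ are non-empty. Write $N_i=(S_i,E_i,a_i)$ and $B_i=A_i^{7L}$. The set $(S_1\cap A_1^{9L})\cup(S_2\cap A_2^{9L})$ is $L$-separated. By Lemma~\ref{l.complete}, with both parameters equal to $L$, it extends to a net $S$ that agrees with $S_i$ on $B_i$ for $i=1,2$. Let $E$ consist of the pairs of distinct points at distance less than $7L$, together with the edges of each $E_i$ that have both ends in $B_i$.

For the rule \eqref{e.V}, write $a_i=a_{S_i}+\partial b_i$. Let $b$ equal $b_i$ on the triangles contained in $B_i$, and $0$ on all other triangles. Put $a=a_S+\partial b$. If $p\in S\cap A_i$, then $p$ has the same Voronoi cell in $S$ and in $S_i$, and all edges and triangles containing $p$ lie in $B_i$. Hence $a(p,q)=a_i(p,q)$ for every edge issuing from $p$.

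For the rule \eqref{e.F}, write $a_i$ in terms of a function $\phi_i$ as in Corollary~\ref{c.solutions}. Then define $a$ using the function that equals $\phi_i$ on $S\cap B_i$ and $0$ elsewhere.
\end{proof}

We turn to the periods of labelled nets.

\begin{proposition}\label{p.Vperiods}
Let $m=2$ and $\theta=(1,t)$. A labelled net obeying \eqref{e.V} and invariant under a lattice exists if and only if $t\in\Q$.
\end{proposition}

\begin{proof}
Suppose that $(S,E,a)$ is invariant under a lattice $\Lambda$, and sum \eqref{e.V} over $S/\Lambda$. No translation takes $(p,q)$ to $(q,p)$, so the terms on the left cancel in pairs. The Voronoi cells tile the torus $\R^n/\Lambda$, so the right side is $\covol(\Lambda)\,\theta$. Thus both $\covol(\Lambda)$ and $t\covol(\Lambda)$ are integers, and $t$ is rational.

Conversely, if $t\in\Q$, let $\Lambda=j\Z^n$ for an integer $j\geq L$ with $jt\in\Z$. By Lemma~\ref{l.complete}, $\Lambda$ extends to a $\Lambda$-invariant net $S$. Let $E$ be the set of pairs of distinct points at distance less than $7L$. The quotient graph by $\Lambda$ is finite and connected, and the right sides of \eqref{e.V} sum to zero over its vertices. We can therefore solve \eqref{e.V} with labels supported on a spanning tree of the quotient, removing one leaf at a time. Lifting these labels gives a $\Lambda$-invariant solution.
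\end{proof}

\begin{proposition}\label{p.Fperiods}
Let $\Lambda<\R^n$ be discrete. Some subgroup of finite index in $\Lambda$ fixes a labelled net obeying \eqref{e.F} if and only if $\omega(\Lambda,\Lambda)\subset\Q^m$.
\end{proposition}

\begin{proof}
Let $a(p,q)=\frac12\omega(p,q)+\phi(q)-\phi(p)$, and let $v$ preserve $(S,E)$. Putting
\[
\psi_v(p)=\phi(p+v)-\phi(p)+\tfrac12\omega(v,p)\;,
\]
we have $a(p+v,q+v)-a(p,q)=\psi_v(q)-\psi_v(p)$. Since the graph is connected, $v$ preserves $a$ if and only if $\psi_v$ is constant.

If both $v$ and $w$ preserve the labelled net, then
\[
\phi(p+v+w)-\phi(p)=\psi_v+\psi_w-\tfrac12\omega(v+w,p)-\tfrac12\omega(w,v)\;.
\]
Exchanging $v$ and $w$ gives $\omega(v,w)\in\Z^m$. This proves that the condition is necessary.

Conversely, assume that $\omega(\Lambda,\Lambda)\subset\Q^m$. Choose $\Lambda'<\Lambda$ of finite index that is $L$-separated and satisfies $\frac12\omega(\Lambda',\Lambda')\subset\Z^m$. Take a $\Lambda'$-invariant graph $(S,E)$ as in the previous proof, and pick one point $p_0$ in each $\Lambda'$-orbit of $S$. Define $\phi(p_0+v)=-\frac12\omega(v,p_0)$ for $v\in\Lambda'$. Then $\psi_v=0$ for all $v\in\Lambda'$.
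\end{proof}

\section{Encoding labelled nets as Delone sets}\label{s.encoding}

Fix $\epsilon\geq\delta$, $r>0$, and one of the rules \eqref{e.V} or \eqref{e.F}. Set
\[
\ell=2r+6\epsilon\;,\qquad k=2m+3\;,\qquad L=90k\ell\;.
\]
Let $\gamma\colon\T\to[0,1]^2$ run around the boundary of the square at constant speed, starting at a corner. Each labelled edge will be recorded by a row of $k+1$ free points.

\begin{definition}
Let $p,q\in\R^n$ with $0<|q-p|\leq7L$, and let $\alpha\in\T^m$. Put
\[
(t_1,\ldots,t_k)=\Big(0,\ \frac{|q-p|}{7L},\ \gamma(\alpha_1),\ldots,\gamma(\alpha_m),\ 1\Big)\in[0,1]^k\;.
\]
The \emph{chain} $C(p,q,\alpha)$ consists of the points
\[
y_0=p+\frac{q-p}{15}\;,\qquad y_j=y_{j-1}+\frac{(4+t_j)\ell}{3}\,\frac{q-p}{|q-p|}\quad(1\leq j\leq k)\;.
\]
The chains of a labelled net $N$ are the sets $C(p,q,a(p,q))$ with $(p,q)\in E$.
\end{definition}

A chain, as an unordered set, determines its triple. Indeed, its first and last gaps are different, which gives the direction of $q-p$. The second gap then gives $|q-p|$, hence $p$ and $q$, and the remaining gaps give $\alpha$.

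Consecutive points of a chain are at a distance in $[4\ell/3,5\ell/3]$, and its other pairs of points are more than $2\ell$ apart. The chain has diameter less than $2k\ell$ and lies in $D(p,L/2)$.

In a labelled net, the initial points $y_0$ of two different chains are at least $L/15=6k\ell$ apart. For edges $(p,q)$ and $(p,q')$ this follows from $|q-q'|\geq L$. For edges issuing from different points, the distance is at least $L-14L/15$. So different chains are at distance greater than $2k\ell$. Similarly, every chain is at distance greater than $4k\ell$ from $S$.

\begin{definition}\label{d.realisation}
A \emph{link} of a $\delta$-separated set $Z$ is a pair of free points of $Z$ whose distance lies in the open interval $(\ell,2\ell)$. We call $Z$ a \emph{partial realisation} of a labelled net $N$ if:
\begin{enumerate}[(a)]
\item every point of a chain of $N$ is the centre of a cage contained in $Z$;
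\item every link of $Z$ consists of two consecutive points of a chain of $N$.
\end{enumerate}
A \emph{realisation} is a partial realisation that belongs to $\deled$. We denote by $X$ the set of all realisations of the labelled nets that obey the chosen rule.
\end{definition}

Choosing one cage at each chain point gives a partial realisation, because the centres are at least $4\ell/3>8\delta$ apart. When Lemma~\ref{l.complete} is applied to a partial realisation $Z$, the resulting set $Y$ is a realisation, since every free point of $Y$ is a free point of $Z$. Thus every labelled net has a realisation, and $X\neq\emptyset$.

By Lemma~\ref{l.cage}, the links of a realisation are exactly the pairs of consecutive chain points. So the chains are the non-trivial connected components of the graph of links, and a realisation determines its labelled net. This correspondence commutes with isometries. It follows that $X$ is invariant under translations, and under all isometries when the rule is \eqref{e.V}.

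\begin{lemma}\label{l.periods}
A group of translations fixes a member of $X$ if and only if it fixes a labelled net obeying the rule.
\end{lemma}

\begin{proof}
A translation that fixes a realisation fixes the labelled net it determines. Conversely, if $\Lambda$ fixes $N$, place the cage $y+K$ at each chain point $y$, and apply the invariant form of Lemma~\ref{l.complete} with $A=\emptyset$.
\end{proof}

\begin{lemma}\label{l.patches}
Every $Y_0\in\deled$ agrees on $D(0,r)$ with a member of $X$.
\end{lemma}

\begin{proof}
Take a labelled net that obeys the rule and has $0\in S$. Let $Z$ be the union of $Y_0\cap D(0,r+2\epsilon)$ with one cage at each chain point. The first set has diameter less than $\ell$, and it is more than $2\ell$ away from the cages. So it takes part in no link, and $Z$ is a partial realisation. Now apply Lemma~\ref{l.complete} with $A=D(0,r)$.
\end{proof}

It remains to prove that $X$ is a semialgebraic gluing space.

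\begin{proposition}\label{p.closed}
The set $X$ is closed in $\deled$.
\end{proposition}

\begin{proof}
Let $Y_i\to Y$, where $Y_i$ realises a labelled net $N_i=(S_i,E_i,a_i)$ obeying the rule. After passing to a subsequence, $S_i$ converges to a net $S$. For each $p\in S$ choose $p_i\in S_i$ with $p_i\to p$. By a diagonal argument, we may assume that for each pair $p\neq q$ in $S$, either $(p_i,q_i)\notin E_i$ for all large $i$, or $(p_i,q_i)\in E_i$ for all large $i$ and $a_i(p_i,q_i)$ converges.

The pairs of the second kind, with their limiting labels, make $S$ into a labelled net $N$. It obeys the rule, because $\omega$ is continuous and $\vol(V_{p_i})\to\vol(V_p)$. The chains of $N_i$ converge to those of $N$.

The cages have convergent subsequences, by compactness of the orthogonal group, so $Y$ satisfies Definition~\ref{d.realisation}(a). Now let $\{y,y'\}$ be a link of $Y$. Points of $Y_i$ converging to $y$ or to $y'$ are eventually free, since otherwise the limit would touch a point of $Y$. As $(\ell,2\ell)$ is open, they eventually form links, and so they are consecutive in chains of $N_i$. Hence $y$ and $y'$ are consecutive in a chain of $N$, which is (b).
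\end{proof}

\begin{proposition}\label{p.local}
The set $X$ is defined by a semialgebraic local rule.
\end{proposition}

\begin{proof}
A set $Y\in\deled$ belongs to $X$ if and only if the following conditions hold.
\begin{enumerate}[(1)]
\item Every link lies in a chain $C(p,q,\alpha)$ whose points are centres of cages in $Y$ and are linked to no point outside that chain.
\item Among the triples $(p,q,\alpha)$ of these chains, no pair $(p,q)$ occurs twice, and $(q,p,-\alpha)$ occurs whenever $(p,q,\alpha)$ does.
\item The first entries of the triples form a net $S$, and every pair of distinct points of $S$ at distance less than $7L$ occurs in a triple.
\item The labelled net so obtained obeys the chosen rule.
\end{enumerate}
Since $C(p,q,\alpha)\subset D(p,L/2)$ and edges have length at most $7L$, each condition can be tested in the balls of radius $20L$. The number of points of $Y$ in such a ball is bounded.

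Moreover, the tests are first-order formulas over the reals in the coordinates of those points. Indeed, $\gamma$ is piecewise linear. The volume of a polytope with a bounded number of facets is a semialgebraic function of the defining half-spaces, as one sees by triangulating it. Finally, all quantities in \eqref{e.V} and \eqref{e.F} are bounded once the labels are lifted to $[0,1)^m$, so each congruence is a finite disjunction of equations. The Tarski--Seidenberg theorem \cite{BCR} says that the sets defined by such formulas are semialgebraic.
\end{proof}

\begin{proposition}\label{p.gluing}
The set $X$ has the gluing property, with gap $23L$.
\end{proposition}

\begin{proof}
Let $Y_i\in X$ realise $N_i$ for $i=1,2$, and let $d(A_1,A_2)>23L$. By Proposition~\ref{p.netgluing}, there is a labelled net $N$ obeying the rule that agrees with $N_i$ on $A_i^{2L}$. Then the chains of $N$ that meet $A_i^L$ are the same as the chains of $N_i$ that meet $A_i^L$.

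At each chain point of $N$ in $A_i^L$, choose a cage contained in $Y_i$. At the other chain points choose any cage. Let $P_i$ consist of the points of $Y_i\cap A_i^{2\epsilon}$, together with all the points of $Y_i$ that touch one of them. Let $Z$ be the union of $P_1$, $P_2$ and the chosen cages. We claim that $Z$ is a partial realisation of $N$.

We have $P_i\subset A_i^\ell$. Every chosen cage that meets $A_i^{3\ell}$ has its centre in $A_i^L$, so
\begin{equation}\label{e.inclusion}
Z\cap A_i^{3\ell}\subset Y_i\;.
\end{equation}
The union of the cages is $\delta$-separated, and \eqref{e.inclusion} covers all nearby pairs that involve a point of $P_i$. So $Z$ is $\delta$-separated, and it satisfies Definition~\ref{d.realisation}(a) by construction.

A free point of $Z$ is either the centre of a chosen cage or a point of some $P_i$. In the latter case it is also free in $Y_i$, by the definition of $P_i$. Consider a link of $Z$. If both its ends are centres, then they are consecutive in a chain of $N$. Otherwise one end lies in some $P_i$, and both ends lie in $A_i^{3\ell}$. Each end is then free in $Y_i$, being either a point of $P_i$ that is free in $Z$ or a chain point of $N_i$. So the link is a link of $Y_i$. Its ends are consecutive in a chain of $N_i$ that meets $A_i^L$, and this is a chain of $N$. The claim follows.

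By \eqref{e.inclusion}, $Z$ agrees with $Y_i$ on $A_i$. Also, every point of $A_i^\epsilon$ is within $\epsilon$ of $P_i$. Applying Lemma~\ref{l.complete} with $A=A_1\cup A_2$ gives a realisation of $N$ that agrees with $Y_i$ on $A_i$ for $i=1,2$.
\end{proof}

Propositions~\ref{p.closed}--\ref{p.gluing} show that $X$ is a semialgebraic gluing space. Let $X_t$ be the space given by the rule \eqref{e.V} with $m=2$ and $\theta=(1,t)$. It is invariant under isometries, and the other assertions of Theorem~\ref{t.main} follow from Lemmas~\ref{l.periods} and~\ref{l.patches} and Proposition~\ref{p.Vperiods}. Let $X_\omega$ be the space given by the rule \eqref{e.F}, with any value of $r$. Then Theorem~\ref{t.periods} follows from Lemma~\ref{l.periods} and Proposition~\ref{p.Fperiods}.

\begin{remark}
For algebraic $\epsilon$, $\delta$ and $r$, the rule defining $X_{\sqrt2}$ can be written with algebraic coefficients, so it is given by a finite amount of data. It suffices to choose $F$ with algebraic coordinates. This is possible because the $\delta$-separated subsets of the sphere of largest cardinality form a non-empty semialgebraic set defined over the real algebraic numbers.
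\end{remark}

\section{Periods and rational points}

We now prove Corollary~\ref{c.rank}. For $v,w\in\R^n$, let $B=vw^{\mathsf T}-wv^{\mathsf T}$. Its entries $B_{ij}$ are alternating bilinear forms in $(v,w)$. If $v$ and $w$ are linearly independent, then $B$ has rank $2$ and its columns span the same plane as $v$ and $w$.

\begin{proof}[Proof of Corollary~\ref{c.rank}(i)]
For $k=n$ take $\omega=0$. For $k<n$, let the components of $\omega$ be $B_{ij}$ and $\sqrt2B_{ij}$, for all $i<j$ with $j>k$. Then $\omega(v,w)$ is rational if and only if all these entries vanish. For linearly independent $v$ and $w$, this means that both lie in $\R^k\times\{0\}$. By Theorem~\ref{t.periods}, no member of $X_\omega$ has more than $k$ linearly independent periods, and some member is fixed by a subgroup of finite index in $\Z^k\times\{0\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.rank}(ii)]
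We begin with a standard reduction to homogeneous equations; see \cite{Smorynski}. By introducing variables for intermediate products, replace $P=0$ by a system of equations of degree at most $2$ in $x_1,\ldots,x_s$. Homogenise these to quadratic forms with a new variable $x_0$, and add the equations
\[
y_1^2-2y_2^2=x_0^2\;,\qquad y_1^2=x_1^2+\cdots+x_s^2+z_1^2+\cdots+z_4^2\;.
\]
In a rational solution with $x_0=0$, all the variables vanish. Conversely, given rational $x_1,\ldots,x_s$ and $x_0=1$, Pell's equation provides arbitrarily large $y_1$, and the four-square theorem then provides $z_1,\ldots,z_4$. We thus obtain integral quadratic forms $Q_\nu(x)=\sum_{i,j} c^\nu_{ij}x_ix_j$, in some number $M$ of variables, which have a non-zero common rational zero if and only if $P$ has a rational zero.

Let $n=2M$. As components of $\omega$, take all the entries $B_{ij}$ with $i<j$, together with $\sqrt2$ times each of the forms
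\begin{equation}\label{e.forms}
B_{ij}\;,\qquad B_{M+i,M+j}\;,\qquad B_{i,M+j}-B_{j,M+i}\;,\qquad \sum_{i,j}c^\nu_{ij}B_{i,M+j}\;,
\end{equation}
where $1\leq i,j\leq M$. Then $\omega(v,w)$ is rational if and only if $B$ is rational and all the forms \eqref{e.forms} vanish.

Suppose that this holds for linearly independent $v$ and $w$. Then
\[
B=\begin{pmatrix}0&H\\-H&0\end{pmatrix}
\]
for a rational symmetric matrix $H$, which has rank one because $B$ has rank two. So $H$ is a non-zero multiple of $xx^{\mathsf T}$ for some $x\in\Q^M\setminus\{0\}$, and the last forms in \eqref{e.forms} give $Q_\nu(x)=0$ for all $\nu$. Conversely, given such a zero $x$, the vectors $v=(x,0)$ and $w=(0,x)$ are linearly independent and $\omega(v,w)$ is rational. Theorem~\ref{t.periods}, applied to $\Lambda=\Z v+\Z w$, completes the proof.
\end{proof}

\end{document}
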